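\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand\R{{\mathbb R}}
\newcommand\Sp{{\mathbb S}}
\newcommand\eps{\varepsilon}
\newcommand\EE{{\mathcal E}}
\newcommand\MM{{\mathcal M}}
\newcommand\PP{{\mathcal P}}
\newcommand\TT{{\mathcal T}}
\newcommand\VV{{\mathcal V}}
\newcommand\WW{{\mathcal W}}
\newcommand\sB{{\mathsf B}}
\newcommand\sG{{\mathsf G}}
\newcommand\sr{{\mathsf r}}
\newcommand\dd{\,\mathrm{d}}
\newcommand\br[1]{\langle #1\rangle}
\newcommand{\step}[2]{\medskip\noindent\textit{Step #1: #2.}}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{rem}[prop]{Remark}
\newtheorem{notation}[prop]{Notations}

\title[The temperature dip in Poiseuille flow]{On the temperature dip in the Poiseuille flow of a Boltzmann gas}
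\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the steady flow of a gas of cutoff Maxwell molecules, driven between two diffusely reflecting plates by a uniform force, has a strict local minimum of temperature at the centre of the channel. This holds for every strength of the rescaled force once the Knudsen number is small, although the Navier-Stokes-Fourier temperature is maximal at that point. The minimum lies between two maxima a few mean free paths away, and in this region heat flows from cold to hot. The effect was predicted in the nineties by formal expansions. We also determine the limiting shape of the dip. Its curvature coefficient is $488/525$ for every angular kernel, which corrects the value $1.0153$ reported as exact in the literature.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The models}
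We first describe the kinetic problem and its fluid approximation, and then the point on which they disagree.

\subsubsection{The Boltzmann equation}
A gas fills the channel $-1<y<1$. The velocity of a molecule is $v\in\R^3$, the component $v_2$ is normal to the plates, and a constant acceleration $\eps g$ acts along $e_1$. Here $\eps>0$ is the Knudsen number and $g>0$ is fixed; this is the scaling which produces a flow of order one. A steady state $F=F(y,v)$ solves
\begin{equation}\label{eq:B}\tag{B$^\eps$}
\begin{cases}
\VV F:=\eps v_2\partial_yF+\eps^2g\,\partial_{v_1}F=Q(F,F),\\
F=\mu\quad\text{on }\Gamma_-:=\{(\pm1,v):\pm v_2<0\},
\end{cases}
\end{equation}
where $\mu:=M_{1,0,1}$ and
\[
M_{\rho,u,T}(v):=\frac{\rho}{(2\pi T)^{3/2}}\exp\Big(-\frac{|v-ue_1|^2}{2T}\Big),\qquad \rho,T>0,\ u\in\R.
\]
The word \emph{Maxwellian} will always refer to a function of this form. We consider Maxwell molecules with angular cutoff:
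\begin{gather*}
Q(f,h):=Q^+(f,h)-\frac\nu2\Big(h\int f\dd v+f\int h\dd v\Big),\qquad \nu:=\int_{\Sp^2}b(\cos\vartheta)\dd\sigma,\\
Q^+(f,h)(v):=\int_{\R^3\times\Sp^2}b(\cos\vartheta)f(v')h(v_*')\dd v_*\dd\sigma,\qquad v',v_*':=\frac{v+v_*}2\pm\frac{|v-v_*|}2\sigma,
\end{gather*}
where $\vartheta$ is the angle between $\sigma$ and $v-v_*$. The kernel $b$ is any bounded, even, non-negative function, normalized by
\begin{equation}\label{eq:norm}
\int_{\Sp^2}b(\cos\vartheta)\sin^2\vartheta\dd\sigma=\frac43 .
\end{equation}
As $b$ is even, $Q^+$ and $Q$ are symmetric in their two arguments.

All distribution functions in this paper are even in $v_3$. We call $F$ \emph{symmetric} if moreover $F(-y,v_1,-v_2,v_3)=F(y,v)$. For a symmetric solution, the mass flux $\int v_2F\dd v$ is constant and odd in $y$, so it vanishes. The boundary condition in \eqref{eq:B} is then that of diffuse reflection at temperature $1$, the density of the re-emitted molecules being taken as unit. The density, velocity, pressure, temperature and normal heat flux are defined, with $c:=v-ue_1$, by
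\[
\rho=\int F\dd v,\quad \rho u=\int v_1F\dd v,\quad p=\rho T=\frac13\int|c|^2F\dd v,\quad q=\frac12\int c_2|c|^2F\dd v .
\]

\subsubsection{The hydrodynamic model}
With the normalization \eqref{eq:norm}, the compressible Navier-Stokes-Fourier system for this flow reads
\begin{equation}\label{eq:NSF}\tag{NSF}
\rho T=1,\qquad (Tu')'=-g\rho,\qquad \tfrac{15}4(TT')'=-T(u')^2,\qquad (u,T)(\pm1)=(0,1).
\end{equation}
It is solved explicitly in the mass variable $z=\int_0^y\rho$. Let $Z>0$ be the root of $Z+\frac4{225}g^2Z^5=1$, and set for $|z|\le Z$
\begin{equation}\label{eq:profile}
\bar u=\frac g2(Z^2-z^2),\qquad \bar T=\frac1{\bar\rho}=1+\frac{g^2}{45}(Z^4-z^4),\qquad y=\int_0^z\bar T\dd z .
\end{equation}
We regard these as smooth functions of $y\in[-1,1]$ and write $\MM:=M_{\bar\rho,\bar u,\bar T}$. The temperature $\bar T$ has a single critical point, a degenerate maximum at $y=0$.

\subsubsection{The temperature dip}
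M.~Tij and A.~Santos \cite{TS94} expanded the solution of the BGK model in powers of the force, and found a positive quadratic term in the temperature besides the negative quartic term of \eqref{eq:profile}. M.~Malek Mansour, F.~Baras and A.~L.~Garcia \cite{MBG97} recognized that this makes the centre a local \emph{minimum}, and observed it in Monte Carlo simulations. The dip was then seen in molecular dynamics \cite{RC98,HM99}. It is absent from the Burnett equations \cite{UG99}, and it has become a benchmark for extended hydrodynamic models \cite{TTS09}. K.~Aoki, S.~Takata and T.~Nakanishi \cite{ATN02} studied the BGK boundary value problem by formal asymptotics and numerically.

For the Boltzmann equation with Maxwell molecules, M.~Tij, M.~Sabbane and A.~Santos \cite{TSS98} obtained, in our notation and with the subscript $0$ marking values at the centre,
\begin{equation}\label{eq:TSS}
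\frac{T(y)}{T_0}\approx1+C_T\Big(\frac{\eps g}{T_0}\Big)^2y^2-\frac{\rho_0^2g^2}{45\,T_0^3}\,y^4,\qquad
\frac{p(y)}{p_0}\approx1+C_p\Big(\frac{\eps g}{T_0}\Big)^2y^2,
\end{equation}
with $C_p=6/5$ and $C_T\simeq1.0153$; see also the surveys \cite{ST06,S09}. Their derivation discards the plates, expands the moment hierarchy in the force, and assumes that the coefficients are polynomials in $y$.

On the rigorous side, R.~Esposito, J.~L.~Lebowitz and R.~Marra \cite{ELM94,ELM95} constructed force-driven solutions in a slab when the force is sufficiently small, and proved their convergence to the fluid profile together with an expansion in $\eps$. R.~Duan, S.~Liu and T.~Yang \cite{DLY} constructed the related Couette flow of Maxwell molecules at small shear rate. To our knowledge, the dip has not been proved for any solution of the Boltzmann equation. Our goal is to prove it, with no restriction on $g$, and to determine $C_T$.

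\subsection{Statement of the main result}

\begin{notation}
Let $\br v:=(1+|v|^2)^{1/2}$. We set $|f|_k:=\|\br v^kf\|_{L^\infty_v}$ and $\|f\|_k:=\|\br v^kf\|_{L^\infty_{y,v}}$, and denote by $L^\infty_k$ and $\EE_k$ the corresponding spaces.
\end{notation}

\begin{theo}\label{thm:main}
There is $k_0=k_0(b)$ such that, for any $g>0$ and $k\ge k_0$, there exist $\eps_0,\eta,C>0$ with the following property. For $\eps<\eps_0$, problem \eqref{eq:B} has exactly one symmetric solution with $\|F-\MM\|_k\le\eta$. This solution is non-negative and $\|F-\MM\|_k\le C\eps$.

Fix $y_0\in(0,1)$, and let $\lambda:=\eps\sqrt{T_0}/\rho_0$ be the mean free path at the centre and $a:=\eps g\lambda/T_0$. For $\eps$ small enough, $\rho,u,T$ are of class $C^5$ on $[-y_0,y_0]$, and the following holds.
\begin{itemize}
\item[(i)] As $\eps\to0$,
\[
\frac{T''(0)}{2T_0}\sim\frac{488}{525}\Big(\frac{\eps g}{T_0}\Big)^2,\qquad \frac{p''(0)}{2p_0}\sim\frac65\Big(\frac{\eps g}{T_0}\Big)^2,
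\]
and
\[
\frac{T(\lambda t)-T_0}{a^2T_0}\longrightarrow\frac{488}{525}\,t^2-\frac1{45}\,t^4\qquad\text{in }C^4_{\rm loc}(\R).
\]
\item[(ii)] The temperature has exactly three critical points in $[-y_0,y_0]$: a strict local minimum at $0$, and two points $\pm y_\eps$ with $y_\eps/\lambda\to\sqrt{732/35}\simeq4.57$. Its maximum over $[-1,1]$ is attained at $\pm y_\eps$ and nowhere else.
\item[(iii)] Heat flows from cold to hot: $q(y)\,T'(y)>0$ for $0<|y|<y_\eps$.
\end{itemize}
\end{theo}

\begin{rem}
The theorem confirms the form of \eqref{eq:TSS} and the value of $C_p$, but gives $C_T=488/525\simeq0.9295$, independently of $b$ and $g$. This is the number produced by the regularized 13-moment equations \cite{TTS09}, which are thus exact for this coefficient. The cutoff does not explain the difference with \cite{TSS98}: once the moments are known to converge smoothly, our computation of $C_T$ uses $b$ only through \eqref{eq:norm}.
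\end{rem}

\begin{rem}
We do not treat hard spheres, for which the collision moments are not explicit, nor kernels without cutoff. Uniqueness is claimed only among symmetric solutions close to $\MM$.
\end{rem}

\subsection{Notations}
We write $A\lesssim B$ if $A\le CB$ with $C$ independent of $\eps$, and $\partial_1$ for $\partial_{v_1}$. The number $k_*\ge12$ is fixed in Lemma \ref{lem:Q}. The distance to the plates in units of $\eps$ is
\[
d=d(y):=(1-|y|)/\eps .
\]
Let $\WW_k:=\{f\in\EE_k:\VV f\in\EE_k\}$. An element of $\WW_k$ is Lipschitz along almost every characteristic of $\VV$ and has a trace on $\Gamma_-$. Testing $\VV f$ against functions supported in $\{v_2\ne0\}$ shows that $y\mapsto f(y)\in L^\infty_k$ is weak-$*$ continuous on $[-1,1]$.

Every characteristic with $v_2\neq0$ starts on $\Gamma_-$. Hence, if $\omega>0$ satisfies $|\VV\omega|\le\kappa\omega$, and $\VV f+\nu_1f=S$ with $\nu_1=\nu_1(y)$ and $\inf\nu_1>\kappa$, comparison with multiples of $\omega$ gives
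\begin{equation}\label{eq:max}
\|f/\omega\|_\infty\le\max\Big\{\|f/\omega\|_{L^\infty(\Gamma_-)},\ \Big\|\frac{S}{(\nu_1-\kappa)\omega}\Big\|_\infty\Big\}.
\end{equation}
The same bound holds for non-negative subsolutions.

For a distribution $f$ and a source $S$, we use the moments
\begin{gather*}
j_f:=\int v_2f\dd v,\qquad r_f:=\int(1,v_1)f\dd v,\\
J_f:=\frac1\eps\int v_2\,(v_1,|v|^2)f\dd v,\qquad m_f:=\int v_2^2\,(1,v_1,|v|^2)f\dd v,\\
\alpha_S:=\frac1{\eps^2}\int(v_1,|v|^2)S\dd v,\qquad \beta_S:=\frac1\eps\int v_2\,(1,v_1,|v|^2)S\dd v .
\end{gather*}

\subsection{Main reductions}
The dip has width of order $\eps$ and depth of order $\eps^4$, whereas the convergence of $F$ to $\MM$ is obtained at rate $\eps$. We do not look for a more accurate approximation of $F$. We show instead that six derivatives of $F$ are bounded away from the plates, uniformly in $\eps$. The value of $T''(0)$ then follows from a few moment equations.

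Two facts lead to these bounds. The first is that $m_F$ obeys ordinary differential equations involving no higher moment. Set
\[
\sG r:=g\,(r_1,2r_2),\qquad \sB(r,J):=\big(0,\ r_1J_1,\ \tfrac23(r_1J_2+r_2J_1)\big).
\]
If $j_f=j_h=0$, integration by parts, the conservation laws and Lemma \ref{lem:mom}(ii) give
\begin{equation}\label{eq:mom}
\begin{aligned}
\alpha_{\VV f}&=J_f'-\sG r_f,&\qquad \beta_{\VV f}&=m_f'-2\eps^2g\,J_{f,1}\,e_3,\\
\alpha_{Q(f,h)}&=0,& 2\beta_{Q(f,h)}&=-\sB(r_f,J_h)-\sB(r_h,J_f).
\end{aligned}
\end{equation}
The second is that $j_f$ and $m_f$ detect the null space of the linearized collision operator. For a Maxwellian $M$, we define the penalization
\[
\Lambda_Mf:=M\sum_{\psi\in\Psi}\psi\int\psi f\dd v,\qquad \Psi:=\{v_2,\ v_2^2,\ v_1v_2^2,\ v_2^2|v|^2\},
\]
and the operator
\[
\PP f:=\VV f-2Q(\MM,f)+\Lambda_\MM f .
\]
We prove that $\PP$ has an inverse bounded uniformly in $\eps$, also in norms with weights that decay like powers of $d$. This reduces the estimates on $f$ to estimates on $m_f$, which come from \eqref{eq:mom}.

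The force and the variation of $\bar T$ are harmless for polynomial velocity weights, but coercivity is only available for Gaussian ones. We therefore work with polynomial weights, and pass to Gaussian weights after a blow-up which freezes $\MM$ and removes the force.

\subsection{Comparison with previous works}
The joint use of a large and a small velocity space goes back to R.~Caflisch \cite{C80}. For polynomial weights it was developed in \cite{AEP87,GMM17}, and it was used for channel flows in \cite{ELM94,DLY}. Step 1 of Lemma \ref{lem:liouville} is an elementary form of this idea. Finite-rank penalizations were used for half-space problems in \cite{UYY03}, and Lemma \ref{lem:liouville}(ii) is a version of the uniqueness theorem for the Milne problem \cite{BCN86}. The collision moments of Lemma \ref{lem:mom} are classical \cite{IT56}, and the mass variable is standard for Maxwell molecules \cite{S09}. In contrast with \cite{ELM94}, we construct neither a Hilbert expansion nor Knudsen layers, and $g$ is arbitrary.

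\subsection{Outline of the paper}
Section \ref{sec:gauss} contains two Liouville theorems. In Section \ref{sec:poly} we invert $\PP$ and construct the solution. Section \ref{sec:bulk} gives the derivative bounds and the first order expansion of $F$. The temperature is studied in Section \ref{sec:proof}. The facts we need about $Q$ are proved in the appendix.

\section{Study in the Gaussian space}\label{sec:gauss}

Fix a Maxwellian $M=M_{\rho,u,T}$. The operator $2Q(M,\cdot)$ is bounded, self-adjoint and non-positive on $L^2(M^{-1}\dd v)$. Its null space is $M\,{\rm span}\{1,v,|v|^2\}$, and it has a spectral gap. These facts follow from its explicit diagonalization, see \cite{B88}.

Let $f=\phi M$ belong to the null space, be even in $v_3$, and satisfy $\Lambda_Mf=0$. Since $j_f=0$, we have $\phi\in{\rm span}\{1,v_1,|v|^2\}$. Then $m_f=0$ gives $\int v_2^2\phi^2M\dd v=0$, so that $f=0$. As $\Lambda_M$ is bounded and non-negative, there is therefore $c_0>0$ such that
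\begin{equation}\label{eq:coer}
\int\big(\Lambda_Mh-2Q(M,h)\big)\frac hM\dd v\ge c_0\int\frac{h^2}M\dd v
\end{equation}
for all $h\in L^2(M^{-1}\dd v)$ even in $v_3$.

\begin{lem}\label{lem:liouville}
Let $I$ be $\R$ or a half-line, $k\ge k_*$, and $\br v^kf\in L^\infty(I\times\R^3)$. If $I$ has an endpoint, assume that $f$ vanishes there for incoming velocities. Then $f=0$ in each of the following cases:
\begin{itemize}
\item[(i)] $v_2\partial_tf=2Q(M,f)-\Lambda_Mf-sf$ for some $s\ge0$;
\item[(ii)] $I$ is a half-line, $v_2\partial_tf=2Q(M,f)$, and $\int v_2(1,v_1,|v|^2)f\dd v=0$.
\end{itemize}
\end{lem}

\begin{proof}
\step1{Gaussian decay} Set $s=0$ in case (ii). In both cases
\[
v_2\partial_tf+(\nu\rho+s)f=2Q^+(M,f)+S,\qquad |S|\le C\br v^4M .
\]
Let $\phi_1=M^{3/4}$ and $\phi_2=\br v^{-k}$. By Lemma \ref{lem:Q}, there is $R$ such that $2Q^+(M,\phi_i)\le\frac12\nu\rho\,\phi_i$ for $|v|\ge R$ and $i=1,2$. Choose $A$ so large that $|S|\le\frac12\nu\rho A\phi_1$ everywhere and $|f|\le A\phi_1$ for $|v|\le R$.

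Suppose that $|f|\le A\phi_1+\theta\phi_2$, which is true for some $\theta$. For $|v|\ge R$, the right-hand side of the equation is then bounded by $\nu\rho(A\phi_1+\frac\theta2\phi_2)$. Integrating in $t$ from the endpoint or from infinity, according to the sign of $v_2$, we get $|f|\le A\phi_1+\frac\theta2\phi_2$. By iteration, $|f|\le AM^{3/4}$.

\step2{Energy estimate} By Step 1, the function $\Phi(t):=\int v_2f^2M^{-1}\dd v$ is bounded and Lipschitz.

In case (i), let $h=f$. In case (ii), Lemma \ref{lem:mom}(ii) shows that $m_f$ is constant. We take $\phi\in{\rm span}\{1,v_1,|v|^2\}$ with $m_{\phi M}=m_f$ and let $h=f-\phi M$. Then $\Lambda_Mh=0$, so $h$ solves the equation in (i) with $s=0$. Moreover $\int v_2\phi f\dd v=\int v_2\phi^2M\dd v=0$. In both cases we thus have, by \eqref{eq:coer},
\[
\Phi=\int v_2\frac{h^2}M\dd v,\qquad \Phi'\le-2c_0\int\frac{h^2}M\dd v .
\]
Hence $\int h^2M^{-1}\dd v$ is integrable on $I$. Since $\int v_2^2h^2M^{-1}\dd v$ is bounded, the Cauchy-Schwarz inequality shows that the monotone function $\Phi$ tends to $0$ at an infinite end of $I$. The boundary condition gives $\Phi\le0$ at a left endpoint and $\Phi\ge0$ at a right endpoint. As $\Phi$ is non-increasing, it vanishes, and $h=0$. In case (ii), the boundary condition finally forces $\phi=0$.
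\end{proof}

\section{Study in the polynomial space}\label{sec:poly}

\subsection{The penalized operator}
For $k\ge k_*$, an integer $n\ge0$ and $\delta\in(0,1]$, let
\[
\omega(y,v):=\br v^{-k}\max\{\br v,\delta d(y)\}^{-n}.
\]
For $n=0$ this is $\br v^{-k}$. The definition gives
\begin{gather}
\label{eq:w1}|\VV\omega|\le\big(n\delta+(k+n)\eps^2g\big)\,\omega,\\
\label{eq:w2}\br v^{-k-n}\le\frac{\omega(y,v)}{\omega(y,0)}\le\br v^{-k},\qquad \omega(y+\eps t,0)\le(1+\delta|t|)^n\omega(y,0).
\end{gather}
For fixed $y$, the weight is the minimum of two multiples of powers of $\br v$. Since $Q^+$ is monotone, Lemma \ref{lem:Q}(i) and \eqref{eq:w2} give, uniformly in $\delta$,
\begin{equation}\label{eq:w3}
|Q^+(h,f)|+|Q(h,f)|\lesssim\|h\|_{k+n}\,\|f/\omega\|_\infty\,\omega .
\end{equation}

\begin{prop}\label{prop:pen}
Given $k\ge k_*$ and $n\ge0$, there exist $\delta,\eps_0,C>0$ such that, for $\eps<\eps_0$, $s\ge0$ and $f\in\WW_{k+n}$,
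\begin{equation}\label{eq:pen}
\|f/\omega\|_\infty\le C\big(\|(\PP f+sf)/\omega\|_\infty+\|f/\omega\|_{L^\infty(\Gamma_-)}\big).
\end{equation}
Moreover, for small $\eps$, the map $f\mapsto(\PP f,f_{|\Gamma_-})$ is an isomorphism from $\WW_k$ onto $\EE_k\times L^\infty_k(\Gamma_-)$.
\end{prop}

\begin{proof}
\step1{Large velocities} Write $\PP=\VV+\nu\bar\rho-K$, with
\[
Kf:=2Q^+(\MM,f)-\nu\MM\int f\dd v-\Lambda_\MM f .
\]
Let $|f|\le\omega$. By \eqref{eq:w2}, the last two terms are bounded by $C\br v^{k+n+4}\MM\,\omega$. We apply Lemma \ref{lem:Q}(ii) to the first term, with exponents $k$ and $k+n$. This gives $C$ and $R$, independent of $\eps$ and $\delta$, such that
\begin{equation}\label{eq:K}
|Kf|\le C\omega\ \text{ everywhere},\qquad |Kf|\le\tfrac12\nu\bar\rho\,\omega\ \text{ for }|v|\ge R .
\end{equation}

\step2{Blow-up} Suppose that no choice of $\delta,\eps_0,C$ gives \eqref{eq:pen}. Then there are $\delta_i,\eps_i\to0$, $s_i\ge0$ and $f_i$ with $\|f_i/\omega\|_\infty=1$, for which both norms on the right of \eqref{eq:pen} tend to $0$. By \eqref{eq:max} and \eqref{eq:w1}, there are for large $i$ points $(y_i,v_i)$ at which
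\begin{equation}\label{eq:point}
|Kf_i|\ge\tfrac34(\nu\bar\rho+s_i)\,\omega .
\end{equation}
By \eqref{eq:K}, $|v_i|\le R$ and $s_i$ is bounded.

After extraction, either $d(y_i)\to\infty$, and we set $\hat y_i=y_i$, or $d(y_i)$ is bounded, and we let $\hat y_i=\pm1$ be the nearest plate. We may assume that $\hat y_i$, $v_i$, $s_i$ and $t_i:=(y_i-\hat y_i)/\eps_i$ converge. Let
\[
\tilde f_i(t,v):=\frac{f_i(\hat y_i+\eps_it,v)}{\omega(\hat y_i,0)} .
\]
These functions are defined on intervals which exhaust a line or a half-line $I$. By \eqref{eq:w2}, they satisfy $|\tilde f_i(t)|_k\le(1+\delta_i|t|)^n$. Moreover $v_2\partial_t\tilde f_i+\eps_i^2g\,\partial_1\tilde f_i$ is locally bounded. Thus, for $\phi\in C_c^\infty(\{v_2\ne0\})$, the functions $t\mapsto\int\phi\tilde f_i\dd v$ are locally equi-Lipschitz. By density and the Arzel\`a-Ascoli theorem, a subsequence of $\tilde f_i(t)$ converges weak-$*$ in $L^\infty_k$, locally uniformly on $\bar I$, to some $f(t)$ with $|f(t)|_k\le1$.

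By Lemma \ref{lem:Q}(iv), we may pass to the limit in the equation. The function $f$ satisfies the assumptions of Lemma \ref{lem:liouville}(i) with $M=\MM(\lim\hat y_i)$, so $f=0$. Using Lemma \ref{lem:Q}(iv) again, we find $Kf_i(y_i,v_i)/\omega(\hat y_i,0)\to0$. This contradicts \eqref{eq:point}, because $\omega(y_i,v_i)\ge\br R^{-k-n}\omega(\hat y_i,0)$ for large $i$.

\step3{Solvability} Take $n=0$. For large $s$, the boundary value problem for $\PP+s$ is solved by characteristics and a Neumann series, since $K$ is bounded on $\EE_k$. Estimate \eqref{eq:pen} and the method of continuity bring $s$ down to $0$.
\end{proof}

\subsection{The linearized problem}
A Maxwellian is determined smoothly by its moments $m=\rho T\,(1,u,5T+u^2)$. We denote it by $M[m]$, and let $\sr(m):=r_{M[m]}$. We also set $\bar m:=m_\MM$ and $\bar r:=r_\MM$.

\begin{lem}\label{lem:fluid}
There is a smooth odd function $\bar J$ such that $(\bar m,\bar J)$ solves
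\begin{equation}\label{eq:ode}
J'=\sG\,\sr(m),\qquad m'=-\sB(\sr(m),J).
\end{equation}
The only solution of the linearization of \eqref{eq:ode} at $(\bar m,\bar J)$ with $J(0)=0$ and $m(1)=0$ is zero.
\end{lem}

\begin{proof}
The first component of $m$ is constant. When it equals $1$, the system reads, in the variable $z=\int_0^y\rho$,
\[
\partial_zJ=g(1,2u),\qquad \partial_zu=-J_1,\qquad \partial_z(5T+u^2)=-\tfrac23(J_2+uJ_1).
\]
Its solutions with $J(0)=0$ form a family with two parameters $(u_c,T_c)$:
\begin{gather*}
J_1=gz,\qquad J_2=2uJ_1+\tfrac23g^2z^3,\\
u=u_c-\frac{gz^2}2,\qquad T=T_c-\frac{g^2z^4}{45},\qquad y=T_cz-\frac{g^2z^5}{225}.
\end{gather*}
This family contains \eqref{eq:profile}, which proves the first claim.

Consider a solution of the linearized problem. The first component of $m$ is constant, hence zero. By uniqueness for the initial value problem at $y=0$, the solution is the derivative of the above family in some direction $(\dot u_c,\dot T_c)$. Let $\dot Z$ be the variation of the value of $z$ at $y=1$. The last formula gives $Z\dot T_c+\dot Z=0$. The variations of $T(1)$ and $u(1)$ are therefore $(1+\frac4{45}g^2Z^4)\dot T_c$ and $\dot u_c+gZ^2\dot T_c$. Both vanish, so $\dot T_c=\dot u_c=0$.
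\end{proof}

We correct $\MM$ so that it carries the fluxes $\bar J$:
\[
F^0:=\MM+\eps G,\qquad G:=v_2\Big(\bar J_1v_1+\tfrac1{10}\bar J_2(|v|^2-5)\Big)\mu .
\]
The function $F^0$ is symmetric, and its moments $(j,r,J,m)$ are $(0,\bar r,\bar J,\bar m)$. By \eqref{eq:mom} and \eqref{eq:ode}, the error $S^0:=\VV F^0-Q(F^0,F^0)$ satisfies
\begin{equation}\label{eq:S0}
\|S^0\|_k\lesssim\eps,\qquad \int S^0\dd v=0,\qquad \alpha_{S^0}=0,\qquad |\beta_{S^0}|\lesssim\eps^2 .
\end{equation}
Let $\TT f:=\VV f-2Q(F^0,f)$.

\begin{prop}\label{prop:lin}
Let $k\ge k_*$ and let $\eps$ be small. For symmetric $S\in\EE_k$ and $\varphi\in L^\infty_k(\Gamma_-)$ with $\int S\dd v=0$, there is a unique symmetric $f\in\WW_k$ with $\TT f=S$ and $f_{|\Gamma_-}=\varphi$. It satisfies $j_f=0$ and
\begin{equation}\label{eq:lin}
\|f\|_k+\|J_f\|_\infty\lesssim\|S\|_k+\|\alpha_S\|_\infty+\|\beta_S\|_\infty+|\varphi|_k .
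\end{equation}
\end{prop}

\begin{proof}
\step1{The moments} For a symmetric solution, $j_f$ is odd and constant, hence zero, and $J_f(0)=0$. By \eqref{eq:mom},
\begin{equation}\label{eq:linmom}
J_f'=\sG r_f+\alpha_S,\qquad m_f'=-\sB(\bar r,J_f)-\sB(r_f,\bar J)+2\eps^2gJ_{f,1}e_3+\beta_S .
\end{equation}
In particular it is enough to bound $\|f\|_k$.

Suppose that the bound fails. Then there are $\eps_i\to0$ and solutions $f_i$ with $\|f_i\|_k=1$, whose data $S_i,\varphi_i$ tend to zero in the norms of \eqref{eq:lin}. By \eqref{eq:linmom}, the functions $(m_i,J_i):=(m_{f_i},J_{f_i})$ are bounded and equi-Lipschitz. We may assume that they converge uniformly to some $(m,J)$.

\step2{The boundary condition} As in Step 2 of Proposition \ref{prop:pen}, a subsequence of $f_i(-1+\eps_it,\cdot)$ converges weak-$*$, locally uniformly in $t\ge0$. Since $j_{f_i}=0$ and $\eps_iJ_i\to0$, the limit satisfies the assumptions of Lemma \ref{lem:liouville}(ii) with $M=\mu$. It is therefore zero. Hence $m(-1)=0$, and $m(1)=0$ by symmetry.

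\step3{The interior} Let $f_i^\flat(y)$ be the derivative of $m\mapsto M[m]$ at $\bar m(y)$ in the direction $m_i(y)$, and let $h_i:=f_i-f_i^\flat$. Then $Q(\MM,f_i^\flat)=0$ and $\Lambda_\MM h_i=0$, so that
\[
\PP h_i=S_i+2\eps_iQ(G,f_i)-\VV f_i^\flat .
\]
The right-hand side tends to $0$ in $\EE_k$, because the $m_i$ are equi-Lipschitz. The trace of $h_i$ tends to $0$ by Step 2. Proposition \ref{prop:pen} with $n=0$ gives $\|h_i\|_k\to0$.

It follows that $r_{f_i}\to D\sr(\bar m)m$ uniformly. Passing to the limit in \eqref{eq:linmom}, we see that $(m,J)$ solves the linearized problem of Lemma \ref{lem:fluid}. Thus $m=0$ and $\|f_i\|_k\to0$, a contradiction.

\step4{Solvability} We have $\TT=\PP-2\eps Q(G,\cdot)-\Lambda_\MM$, and each term commutes with the symmetry. By Proposition \ref{prop:pen}, the boundary value problem for $\PP-2\eps Q(G,\cdot)$ is uniquely solvable when $\eps$ is small. Every $\psi\in\Psi$ is divisible by $v_2$, so $f\mapsto\int\psi f\dd v$ is bounded from $\WW_k$ to $W^{1,\infty}(-1,1)$. Hence $\Lambda_\MM:\WW_k\to\EE_k$ is compact. On symmetric functions, the map $f\mapsto(\TT f,f_{|\Gamma_-})$ is therefore Fredholm of index zero, and it is injective by \eqref{eq:lin}.
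\end{proof}

\subsection{Construction of the solution}

\begin{prop}\label{prop:exist}
Let $k\ge k_*$. There is $\eta>0$ such that, for small $\eps$, \eqref{eq:B} has exactly one symmetric solution with $\|F-\MM\|_k\le\eta$. It satisfies $\|F-\MM\|_k\lesssim\eps$ and $F\ge0$.
\end{prop}

\begin{proof}
\step1{Fixed point} For $f=F-F^0$, the problem reads
\[
\TT f=Q(f,f)-S^0,\qquad f_{|\Gamma_-}=-\eps G .
\]
We work with symmetric $f\in\EE_k$ such that $j_f=0$, with the norm $\|f\|_*:=\|f\|_k+\|J_f\|_\infty$. By \eqref{eq:mom} and Lemma \ref{lem:Q}(i), the source $S=Q(f,h)$ satisfies $\alpha_S=0$ and $\|S\|_k+\|\beta_S\|_\infty\lesssim\|f\|_*\|h\|_*$. In view of \eqref{eq:S0} and Proposition \ref{prop:lin}, the problem is a fixed point equation for a contraction of a ball whose radius is independent of $\eps$. The fixed point satisfies $\|f\|_*\lesssim\eps$.

Any symmetric solution has $j_f=0$, $J_f(0)=0$ and $J_f'=\sG r_f$. Thus $\|f\|_*\lesssim\|f\|_k$, and $f$ lies in that ball if $\eta$ and $\eps$ are small.

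\step2{Positivity} Let $R$ be given by Lemma \ref{lem:Q}(ii) for the Maxwellians $\MM(y)$. For small $\eps$, we have $F>0$ on $\{|v|\le R\}$. Let $\theta:=\|F_-\|_k$, where $F_-$ is the negative part. Since $F_+\le\MM+C\eps\br v^{-k}$,
\[
\VV F_-+\nu\rho F_-\le2Q^+(F_+,F_-)\mathbf 1_{|v|\ge R}\le\big(\tfrac13\nu\bar\rho+C\eps\big)\theta\br v^{-k}.
\]
We have $\rho=\bar\rho+O(\eps)$, and $F_-$ vanishes on $\Gamma_-$. So \eqref{eq:max} gives $\theta\le\theta/2$ for small $\eps$.
\end{proof}

\section{Bounds and asymptotics in the bulk}\label{sec:bulk}

From now on $k\ge k_0:=k_*+162$, $F$ is the solution of Proposition \ref{prop:exist}, and $y_0\in(0,1)$ is fixed.

\subsection{Uniform regularity}

\begin{prop}\label{prop:reg}
For small $\eps$, one has $|\partial_y^nF(y)|_{k_*}\lesssim1$ for $|y|\le y_0$ and $n\le6$. Consequently, $(\rho,u,T)\to(\bar\rho,\bar u,\bar T)$ in $C^5([-y_0,y_0])$.
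\end{prop}

\begin{proof}
Write $\partial:=\eps\partial_y$, and $\partial^\gamma:=\partial^n\partial_1^i$ for $\gamma=(n,i)$. These derivatives commute with $\VV$ and obey the Leibniz rule on $Q$, by translation invariance. We number the $28$ pairs with $n+i\le6$ from $l=0$ to $l=27$ in lexicographic order. We claim that the $l$-th pair satisfies
\begin{equation}\label{eq:ind}
|\partial^\gamma F(y)|_{k-6l}\lesssim\br d^{-n},
\end{equation}
for all $y$ if $n=0$, and for $d\ge6l$ if $n\ge1$. Since $\br d^{-1}\lesssim\eps$ on $[-y_0,y_0]$, this gives the bound in the statement. The convergence then follows from Proposition \ref{prop:exist} and the Arzel\`a-Ascoli theorem.

The claim holds for $l=0$. Let $l\ge1$, assume it for all earlier pairs, and set $k':=k-6l$. Let $\omega$ be the weight of Proposition \ref{prop:pen} for $(k',n)$. It satisfies
\begin{equation}\label{eq:wcomp}
\br d^{-n}\br v^{-k'-6}\le\omega\lesssim\br d^{-n}\br v^{-k'}.
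\end{equation}

\step1{Difference quotients} If $n=0$, let $\gamma'=(0,i-1)$, $F^\theta=F(y,v+\theta e_1)$ and $\chi=1$. If $n\ge1$, let $\gamma'=(n-1,i)$ and $F^\theta=F(y+\eps\theta,v)$, and let $\chi(y)$ vanish for $d\le6l-2$ and equal $1$ for $d\ge6l-1$, with $|\partial\chi|\le2$. For small $\theta\neq0$, set $D_\theta F:=(F^\theta-F)/\theta$ and $f:=\chi D_\theta\partial^{\gamma'}F$.

By the induction hypothesis, $f\in\WW_{k'+n}$. Its trace on $\Gamma_-$ is zero, or a difference quotient of a derivative of $\mu$. It solves
\begin{equation}\label{eq:diff}
\PP f=Q(F+F^\theta-2\MM,f)+\chi\,\Sigma+(\partial\chi)\,v_2D_\theta\partial^{\gamma'}F+\Lambda_\MM f .
\end{equation}
Here $\Sigma$ is a finite sum of terms $Q(h_1,h_2)$, in which $h_1,h_2$ are averages of small translates of $\partial^{\gamma_1}F,\partial^{\gamma_2}F$, with $\gamma_1+\gamma_2=\gamma$ and $\gamma_1,\gamma_2\ne0$.

\step2{The source terms} We show that the last three terms of \eqref{eq:diff} are $O(\omega)$, uniformly in $\theta$. For $\chi\Sigma$, this follows from the induction hypothesis, Lemma \ref{lem:Q}(i) and \eqref{eq:wcomp}.

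The third term occurs only if $n\ge1$, and only where $d\le6l$. There, $v_2D_\theta\partial^{\gamma'}F$ is an average of translates of
\[
v_2\,\partial\,\partial^{\gamma'}F=\partial^{\gamma'}\big(Q(F,F)-\eps^2g\,\partial_1F\big).
\]
The right-hand side involves only earlier pairs, so it is bounded in $L^\infty_{k'+6}$.

Consider the last term. If $n=0$, we move the derivatives onto $\psi$ and see that $\int\psi f\dd v$ is bounded. Let $n\ge1$. Since ${\rm span}\,\Psi$ is stable under $\partial_1$ and $j_F=0$, it is enough to bound $\partial^nm_F$. By \eqref{eq:mom},
\[
\partial J_F=\eps\,\sG r_F,\qquad J_F(0)=0,\qquad \partial m_F=\eps\big(-\sB(r_F,J_F)+2\eps^2gJ_{F,1}e_3\big).
\]
The induction hypothesis gives $|\partial^{n'}r_F|\lesssim d^{-n'}$ for $n'\le n-1$. As $\eps\le1/d$, the same bounds hold for $J_F$. Hence $|\partial^nm_F|\lesssim\eps d^{1-n}\le d^{-n}$, and $|\Lambda_\MM f|\lesssim\omega$.

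\step3{Conclusion} We have $\|F+F^\theta-2\MM\|_k\lesssim\eps+|\theta|$. By \eqref{eq:w3} and Proposition \ref{prop:pen},
\[
\|f/\omega\|_\infty\lesssim(\eps+|\theta|)\|f/\omega\|_\infty+1 .
\]
We absorb the first term and let $\theta\to0$. With \eqref{eq:wcomp}, this proves \eqref{eq:ind}.
\end{proof}

\subsection{The first order expansion}
We write $f=O_{n,l}(\eps^j)$ if all moments of $f$ of degree at most $n$ are $O(\eps^j)$ in $C^l([-y_0,y_0])$. Let $M_F:=M_{\rho,u,T}$ be the local Maxwellian of $F$.

\begin{lem}\label{lem:CE}
One has
\[
F=M_F-\frac\eps\rho\Big(\frac{u'}T\,c_1c_2+\frac{3T'}{4T^2}\,c_2(|c|^2-5T)\Big)M_F+O_{5,3}(\eps^2).
\]
\end{lem}

\begin{proof}
Let $\mathbb M_n$ be the finite-dimensional space of vectors of moments of degree at most $n$ whose mass, momentum and energy vanish. By Lemma \ref{lem:mom}(i), $Q(f,\cdot)$ acts on $\mathbb M_n$ by a matrix depending linearly on the moments of $f$ of degree at most $n$.

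If $f=M$ is a Maxwellian, this matrix is invertible. Indeed, each element of $\mathbb M_n$ is represented by $\phi M$ for a unique polynomial $\phi$ of degree at most $n$. If it lies in the kernel, then $\int\phi\,Q(M,\phi M)\dd v=0$. So $\phi$ is a collision invariant, and thus $\phi=0$.

Let $F^\perp:=F-M_F$. By Proposition \ref{prop:reg}, $F=O_{7,5}(1)$, and therefore
\[
Q(F+M_F,F^\perp)=\VV F=O_{6,4}(\eps).
\]
The matrix of $Q(F+M_F,\cdot)$ is bounded in $C^5$ and converges uniformly to that of $2Q(\MM,\cdot)$. Its inverse is then bounded in $C^5$, and $F^\perp=O_{6,4}(\eps)$. Consequently,
\begin{equation}\label{eq:CE1}
2Q(M_F,F^\perp)=\VV F-Q(F^\perp,F^\perp)=\eps v_2\partial_yM_F+O_{5,3}(\eps^2),
\end{equation}
where
\[
v_2\partial_yM_F=\Big(\frac{p'}p\,c_2+\frac{u'}T\,c_1c_2+\frac{T'}{2T^2}\,c_2(|c|^2-5T)\Big)M_F .
\]
Since $p+\int v_2^2F^\perp\dd v$ is constant, $p'=O(\eps)$ in $C^3$, and the first term goes into the error. By Lemma \ref{lem:mom}(iii) and scaling, the other two terms are eigenfunctions of $2Q(M_F,\cdot)$, with eigenvalues $-\rho$ and $-\frac23\rho$. We conclude by inverting \eqref{eq:CE1} on $\mathbb M_5$.
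\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Existence, uniqueness, positivity and regularity are given by Propositions \ref{prop:exist} and \ref{prop:reg}. It remains to prove (i)--(iii).

\step1{Normalization} The function $\rho_0^{-1}T_0^{3/2}F(y,\sqrt{T_0}\,v)$ solves the equation in \eqref{eq:B} with $(\eps,g)$ replaced by $(\lambda,g\rho_0T_0^{-3/2})$. The new value of $g$ has a positive limit as $\eps\to0$, and the quantities $\lambda$, $\eps g/T_0$ and $a$ are unchanged. We may therefore assume that $\rho_0=T_0=1$, so that $\lambda=\eps$ and $a=\eps^2g$.

The functions $\rho,u,T$ are even. By Proposition \ref{prop:reg} and \eqref{eq:profile},
\begin{equation}\label{eq:centre}
u''(0)=-g+o(1),\qquad \rho''(0),\,T''(0)=o(1),\qquad T^{(4)}(0)=-\tfrac8{15}g^2+o(1).
\end{equation}

For polynomials $\phi,\psi$, let $[\phi](y):=\int\phi(c)F\dd v$, $(\phi,\psi):=\int\phi\psi\mu\dd v$ and $L\phi:=-2\mu^{-1}Q(\mu,\phi\mu)$. Write $F=\rho\mu(c)+W(y,c)$, so that $W$ has zero mass and momentum. Testing the equation against $\phi(c)$ gives
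\begin{equation}\label{eq:transfer}
\eps[c_2\phi]'+\eps u'[c_2\partial_1\phi]-\eps^2g[\partial_1\phi]=-\rho[L\phi]+\int\phi\,Q(W,W)\dd c .
\end{equation}
By Lemma \ref{lem:mom}(i), the last term vanishes if $\deg\phi\le3$. Let $\tau:=[c_1c_2]$. The choices $\phi=c_2,\ c_1,\ |c|^2$ give the balance laws
\begin{equation}\label{eq:balance}
[c_2^2]'=0,\qquad \tau'=\eps g\rho,\qquad q'=-u'\tau,
\end{equation}
and $\tau(0)=q(0)=0$ by symmetry.

Now take $\phi=c_2(|c|^2-5)$, for which $L\phi=\frac23\phi$, and set
\[
X:=c_2^2(|c|^2-5)-\tfrac53(|c|^2-3).
\]
We obtain
\[
\eps\big([X]+5\rho(T-1)\big)'+2\eps u'[c_1c_2^2]-2\eps^2g\tau=-\tfrac43\rho q .
\]
We differentiate at $y=0$, where $q=q'=0$. This yields the exact identity
\begin{equation}\label{eq:exact}
5T''(0)=2\eps^2g^2-2u''(0)[c_1c_2^2](0)-[X]''(0).
\end{equation}

\step2{The third order moment} Decompose
\[
c_1(c_2^2-1)=H_3+H_1,\qquad H_3:=c_1c_2^2-\tfrac15c_1|c|^2,\qquad H_1:=\tfrac15c_1(|c|^2-5).
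\]
The two terms are orthogonal to each other and to $c_1$, with $(H_3,H_3)=\frac85$ and $(H_1,H_1)=\frac25$. By Lemma \ref{lem:mom}(iii), $H:=\frac23H_3+\frac32H_1$ satisfies $LH=c_1(c_2^2-1)$. Moreover
\[
(c_1c_2^2,H)=\tfrac23\cdot\tfrac85+\tfrac32\cdot\tfrac25=\tfrac53,\qquad (1,\partial_1H)=(c_1,H)=0 .
\]
Lemma \ref{lem:CE} therefore gives $[c_2H]'(0)=-\frac53\eps u''(0)+O(\eps^2)$ and $[\partial_1H](0)=O(\eps)$. From \eqref{eq:transfer} with $\phi=H$, we get
\begin{equation}\label{eq:third}
[c_1c_2^2](0)=-\tfrac53\eps^2g+o(\eps^2).
\end{equation}

\step3{The even moments} Let
\[
Y:=c_2^2-\tfrac13|c|^2,\qquad Y_4:=Y(|c|^2-7),\qquad S_4:=|c|^4-10|c|^2+15 .
\]
These polynomials are mutually orthogonal, with squared norms $\frac43$, $\frac{56}3$ and $120$, and $X=Y_4+2Y+\frac13S_4$. By Lemma \ref{lem:mom}(iii), $LY=Y$ and
\[
LE=X,\qquad\text{where}\quad E:=\tfrac67Y_4+2Y+\tfrac12S_4 .
\]
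We take $\phi\in\{Y,E\}$ in \eqref{eq:transfer} and differentiate twice at $0$.

Consider first the left-hand side. As $\phi$ is even in each variable, Lemma \ref{lem:CE} gives, in $C^3$,
\[
[c_2\phi]=-\eps\kappa_1T'+O(\eps^2),\qquad [c_2\partial_1\phi]=-\eps\kappa_2u'+O(\eps^2),\qquad [\partial_1\phi]=O(\eps^2).
\]
Here $\kappa_1,\kappa_2$ are smooth functions of $(\rho,T)$, hence even in $y$ and bounded in $C^5$, with
\[
\kappa_1(0)=\tfrac34\big(c_2^2(|c|^2-5),\phi\big)=\tfrac34(X,\phi),\qquad
\kappa_2(0)=(c_1c_2^2,\partial_1\phi)=\big((c_1^2-1)c_2^2,\phi\big).
\]
By \eqref{eq:centre}, the second derivative at $0$ of the left-hand side of \eqref{eq:transfer} is
\[
-\eps^2\kappa_1(0)T^{(4)}(0)-2\eps^2\kappa_2(0)u''(0)^2+o(\eps^2)=\eps^2g^2\big(\tfrac8{15}\kappa_1(0)-2\kappa_2(0)\big)+o(\eps^2).
\]

We turn to the right-hand side. Lemma \ref{lem:CE} gives $[L\phi](0)=O(\eps^2)$, so that
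\[
(\rho[L\phi])''(0)=[L\phi]''(0)+o(\eps^2).
\]
By Lemma \ref{lem:mom}(i), $\int\phi\,Q(W,W)\dd c$ is a quadratic form in the moments $\pi_{ij}:=\int c_ic_jW\dd c$, among which $\pi_{12}=\tau$ and $\pi_{13}=\pi_{23}=0$. Since $\phi$ is even in $c_1$, this form is the sum of a term $\kappa_3\tau^2$ and a quadratic form in the $\pi_{ii}$. We have $\pi_{ii}=\rho(T-1)+O(\eps^2)$ in $C^3$. Thus $\pi_{ii}(0)=O(\eps^2)$, $\pi_{ii}'(0)=0$ and $\pi_{ii}''(0)=o(1)$, and the diagonal part contributes $o(\eps^2)$. By \eqref{eq:balance}, $(\tau^2)''(0)=2\eps^2g^2$. Altogether,
\begin{equation}\label{eq:even}
[L\phi]''(0)=\eps^2g^2\big(-\tfrac8{15}\kappa_1(0)+2\kappa_2(0)+2\kappa_3\big)+o(\eps^2).
\end{equation}

To compute $\kappa_2(0)$, we write $(c_1^2-1)c_2^2=(c_1^2-1)(c_2^2-1)+(c_1^2-1)$. By Gaussian integration by parts, the first term contributes four times the coefficient of $c_1^2c_2^2$ in $\phi$. The second is orthogonal to $Y_4$ and $S_4$, and $(c_1^2-1,Y)=-\frac23$. The value of $\kappa_3$ is given by Lemma \ref{lem:mom}(iv). For $\phi=Y$ we find $\kappa_1(0)=2$, $\kappa_2(0)=-\frac23$ and $\kappa_3=0$. For $\phi=E$ we find
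\begin{gather*}
\kappa_1(0)=\tfrac34\big(16+\tfrac{16}3+20\big)=31,\qquad \kappa_2(0)=4\big(\tfrac27+1\big)-\tfrac43=\tfrac{80}{21},\\
\kappa_3=-\tfrac67\cdot\tfrac29-\tfrac12\cdot\tfrac43=-\tfrac67 .
\end{gather*}
Hence \eqref{eq:even} gives
\begin{equation}\label{eq:fourth}
[Y]''(0)=-\tfrac{12}5\eps^2g^2+o(\eps^2),\qquad [X]''(0)=-\tfrac{372}{35}\eps^2g^2+o(\eps^2).
\end{equation}

\step4{Proof of \textnormal{(i)}} Since $p+[Y]=[c_2^2]$ is constant, $p''(0)\sim\frac{12}5\eps^2g^2$. Inserting \eqref{eq:third} and \eqref{eq:fourth} in \eqref{eq:exact}, we obtain
\[
5T''(0)=\Big(2-\frac{10}3+\frac{372}{35}\Big)\eps^2g^2+o(\eps^2)=\frac{976}{105}\,\eps^2g^2+o(\eps^2).
\]
These are the two equivalences in (i). The function $(T(\eps t)-1)/(\eps^4g^2)$ is even and vanishes at $0$. Its second derivative at $0$ tends to $\frac{976}{525}$. Its fourth derivative tends to $-\frac8{15}$ locally uniformly, by Proposition \ref{prop:reg}. This proves the convergence of the profile.

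\step5{Proof of \textnormal{(ii)} and \textnormal{(iii)}} The fluid temperature satisfies $\bar T^{(4)}(0)<0$, and $\bar T'<0$ on $(0,1]$. By Proposition \ref{prop:reg}, there are $y_1\in(0,y_0)$ and $\kappa>0$ such that, for small $\eps$,
\[
T^{(4)}\le-\kappa\ \text{ on }[0,y_1],\qquad T'<0\ \text{ on }[y_1,y_0].
\]
As $T'''(0)=0$, the function $T'$ is strictly concave on $[0,y_1]$. We also know that $T'(0)=0$, $T''(0)>0$ and $T'(y_1)<0$. Therefore $T'$ has exactly one zero $y_\eps$ in $(0,y_0]$, and is positive before it and negative after it.

Taylor's formula gives $y_\eps^2=-6T''(0)/T^{(4)}(\xi)$ for some $\xi\in(0,y_\eps)$. Thus $y_\eps\to0$, and
\[
\frac{y_\eps^2}{\eps^2}\longrightarrow6\cdot\frac{976}{525}\cdot\frac{15}8=\frac{732}{35}.
\]
Since $T$ converges uniformly on $[-1,1]$ to the fluid temperature, $T<T(0)$ on $\{y_0\le|y|\le1\}$ for small $\eps$. This proves (ii).

Finally, $\bar u''(0)<0$, and $\bar u'<0$ on $(0,1]$. The convergence in $C^2$ and the identity $u'(0)=0$ then give $u'<0$ on $(0,y_0]$. By \eqref{eq:balance}, $\tau$ and $q$ are positive on this interval. Hence $qT'>0$ on $(0,y_\eps)$, and $qT'$ is even. This proves (iii).\qed

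\appendix
\section{Technical estimates}

\begin{lem}\label{lem:Q}
There is $k_*=k_*(b)\ge12$ such that the following holds for $k\ge k_*$. Let $M=M_{\rho,u,T}$ range over a set of Maxwellians with parameters in a compact set.
\begin{itemize}
\item[(i)] $|Q^+(f,h)|_k+|Q(f,h)|_k\le C|f|_k|h|_k$.
\item[(ii)] There is $R$ such that $2Q^+(M,\br\cdot^{-k})(v)\le\frac13\nu\rho\br v^{-k}$ for $|v|\ge R$.
\item[(iii)] For each $M$, $Q^+(M,M^{3/4})=o(M^{3/4})$ as $|v|\to\infty$.
\item[(iv)] If $f_i\to f$ weak-$*$ in $L^\infty_k$, $v_i\to v$, and the parameters of $M_i$ tend to those of $M$, then $Q^+(M_i,f_i)(v_i)\to Q^+(M,f)(v)$.
\end{itemize}
\end{lem}

\begin{proof}
We use Carleman's representation (see \cite{V02}), in which $v'=v+\xi$ and $v_*'=v+\zeta$:
\begin{equation}\label{eq:carleman}
Q^+(f,h)(v)=\int_{\R^3}f(v+\xi)\,\frac4{|\xi|}\int_{\xi^\perp}b\Big(\frac{|\zeta|^2-|\xi|^2}{|\zeta|^2+|\xi|^2}\Big)\frac{h(v+\zeta)}{\sqrt{|\xi|^2+|\zeta|^2}}\dd\zeta\dd\xi .
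\end{equation}
For $f,h\ge0$ it gives
\begin{equation}\label{eq:carleman2}
Q^+(f,h)(v)\le4\|b\|_\infty\int_{\R^3}\frac{f(w)}{|v-w|^2}\Big(\int_{v+(v-w)^\perp}h\Big)\dd w .
\end{equation}

For (i), it is enough to bound $Q^+(f,h)$ when $f=h=\br\cdot^{-k}$. By symmetry we may restrict the integral to $|v_*'|\ge|v'|$, where $|v_*'|\ge|v|/\sqrt2$. The integral over the plane is then $O(\br v^{2-k})$, and $\int\br w^{-k}|v-w|^{-2}\dd w=O(\br v^{-2})$.

For (ii), let $\ell$ be the distance from the origin to the plane in \eqref{eq:carleman2}. The integral of $\br\cdot^{-k}$ over this plane is $\frac{2\pi}{k-2}\br\ell^{2-k}$, so
\[
\br v^kQ^+(M,\br\cdot^{-k})(v)\le\frac{8\pi\|b\|_\infty}{k-2}\int M(w)\frac{\br v^2}{|v-w|^2}\Big(\frac{\br v}{\br\ell}\Big)^{k-2}\dd w .
\]
The vectors $v$ and $w$ have the same component orthogonal to $v-w$. Hence $|v|^2-|w|^2\le\ell^2\le|v|^2$, and in particular $\br v\le\br\ell\br w$. As $|v|\to\infty$, the region $|w|\ge|v|/2$ contributes $o(1)$. The rest of the integral tends to $\rho$ by dominated convergence, uniformly in $M$. It suffices to choose $k_*$ with $16\pi\|b\|_\infty\le\frac14\nu(k_*-2)$.

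For (iii), the identity $M(v')M(v_*')=M(v)M(v_*)$ gives
\[
M^{-3/4}Q^+(M,M^{3/4})=\int b\,M(v_*)^{3/4}M(v')^{1/4}\dd v_*\dd\sigma .
\]
This tends to $0$ by dominated convergence, because $|v'-v_*|=|v-v_*|\cos(\vartheta/2)$.

For (iv), use \eqref{eq:carleman} with $h=M_i$. The factor multiplying $f_i(v_i+\xi)$ converges pointwise in $\xi$ and is bounded by $C|\xi|^{-2}$. It therefore converges in $L^1(\br\xi^{-k}\dd\xi)$, while $f_i(v_i+\cdot)\to f(v+\cdot)$ weak-$*$.
\end{proof}

For a polynomial $\phi$, the weak form of $Q$ reads
\begin{gather*}
\int\phi\,Q(f,h)\dd v=\iint A_\phi(v,v_*)f(v)h(v_*)\dd v\dd v_*,\\
A_\phi:=\frac12\int_{\Sp^2}b\,\big(\phi(v')+\phi(v_*')-\phi(v)-\phi(v_*)\big)\dd\sigma .
\end{gather*}
Recall that $L$, $Y$, $Y_4$ and $S_4$ were defined in Section \ref{sec:proof}.

\begin{lem}\label{lem:mom}
The following holds.
\begin{itemize}
\item[(i)] If $\phi$ is homogeneous of degree $n$, then $A_\phi$ is a homogeneous polynomial of degree $n$ in $(v,v_*)$.
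\item[(ii)] If $j_f=0$, then
\begin{align*}
\int v_1v_2\,Q(f,f)&=-\int f\int v_1v_2f,\\
\int v_2|v|^2Q(f,f)&=-\frac23\Big(\int f\int v_2|v|^2f+\int v_1f\int v_1v_2f\Big),
\end{align*}
and the corresponding formulas for $Q(f,h)$ follow by polarization.
\item[(iii)] The operator $L$ has eigenvalue $1$ on homogeneous harmonic quadratics, $\frac32$ on homogeneous harmonic cubics, $\frac23$ on $v_i(|v|^2-5)$ and on $S_4$, and $\frac76$ on $Y_4$.
\item[(iv)] The coefficient of $v_1v_2v_{*1}v_{*2}$ in $A_\phi$ is $-\frac29$ for $\phi=Y_4$ and $-\frac43$ for $\phi=S_4$.
\end{itemize}
\end{lem}

\begin{proof}
Let $V=(v+v_*)/2$ and $w=(v-v_*)/2$. A collision keeps $V$ and replaces $w$ by $|w|\sigma$. We expand $\phi(V+w)+\phi(V-w)$ in terms $|w|^{2j}h_l(w)$, with $h_l$ harmonic and homogeneous of even degree $l$, and with coefficients polynomial in $V$. By the Funk-Hecke formula, $A_\phi$ is obtained by multiplying each term by $\frac12\int b\,(P_l(\cos\vartheta)-1)\dd\sigma$, where $P_l$ is the Legendre polynomial. This proves (i).

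The multiplier is $0$ for $l=0$, and $-1$ for $l=2$ by \eqref{eq:norm}. No other value of $l$ occurs for the polynomials below. For a harmonic quadratic, $A_\phi=-2\phi(w)$. For a homogeneous cubic,
\[
A_\phi=-w\cdot D^2\phi(V)w+\tfrac13|w|^2\Delta\phi(V).
\]
In particular,
\begin{align*}
A_{v_1v_2}&=-\tfrac12(v_1-v_{*1})(v_2-v_{*2}),\\
A_{v_2|v|^2}&=-\tfrac12(|v|^2-|v_*|^2)(v_2-v_{*2})+\tfrac16(v_2+v_{*2})|v-v_*|^2,
\end{align*}
which gives (ii), since $f$ is even in $v_3$. Writing $Y(v)=v\cdot\mathsf Yv$ with $\mathsf Y={\rm diag}(-\frac13,\frac23,-\frac13)$, we find in the same way
\begin{align*}
A_{|v|^4}&=-8(V\cdot w)^2+\tfrac83|V|^2|w|^2,\\
A_{Y|v|^2}&=-2(|V|^2+|w|^2)Y(w)-8(V\cdot\mathsf Yw)(V\cdot w)+\tfrac83Y(V)|w|^2 .
\end{align*}

We have $4V\cdot w=|v|^2-|v_*|^2$ and $2(|V|^2+|w|^2)=|v|^2+|v_*|^2$. So in these two formulas, the monomial $v_1v_2v_{*1}v_{*2}$ appears only in the last term. Its coefficient is $-\frac12$ in $|V|^2|w|^2$, and $-\frac14(\mathsf Y_{11}+\mathsf Y_{22})=-\frac1{12}$ in $Y(V)|w|^2$. The lower order terms of $S_4$ and $Y_4$ do not contribute, by (i). This proves (iv).

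Finally, $L$ is symmetric in $L^2(\mu\dd v)$, so $L\phi=-2\int A_\phi(\cdot,v_*)\mu(v_*)\dd v_*$. It does not raise the degree. Hence it preserves the space of polynomials of degree $n$ orthogonal to all those of lower degree. Such a polynomial is determined by its leading part, on which $L$ acts by $\phi\mapsto-2A_\phi(\cdot,0)$. Setting $V=w=v/2$ above, we find that $-2A_\phi(\cdot,0)$ equals $\phi$ for a harmonic quadratic, $\frac32\phi-\frac1{12}|v|^2\Delta\phi$ for a cubic, $\frac23\phi$ for $\phi=|v|^4$, and $\frac76\phi$ for $\phi=Y|v|^2$. Since $\Delta(v_i|v|^2)=10v_i$, (iii) follows.
\end{proof}

\end{document}
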